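\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,esint}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spt}{spt}

\title[Lipschitz symplectic embeddings]{Non-squeezing for Lipschitz symplectic embeddings with thin singular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D05, 53D35, 49Q15}
\keywords{Non-squeezing, Lipschitz symplectic maps, integral currents}

\begin{document}

\begin{abstract}
Let $\phi$ be a bi-Lipschitz embedding of a ball of $\R^{2n}$ into the symplectic cylinder of radius $r$, with $D\phi$ symplectic almost everywhere. We prove Gromov's sharp inequality $b\le r$ whenever, in some shell $a<|x|<b$, the discontinuity set of $D\phi$ meets every symplectic $C^1$ surface in zero area. Nothing further is required outside the shell. Inside it, the singular set may be Lagrangian, may have Hausdorff dimension $2n$, or may cut the shell into arbitrarily small pieces. The two-ball theorem extends in the same way. The problem with no assumption on the singular set remains open.
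\end{abstract}

\maketitle

\section{Introduction}

Let $\omega$ and $J_0$ be the standard symplectic form and complex structure of $\R^{2n}=\mathbb C^n$, $n\ge2$. We write $B_R$ for the open ball of radius $R$ about the origin and $Z_r=\{|z_1|<r\}$. Gromov's non-squeezing theorem \cite{Gromov} says that a smooth embedding $\phi:B_R\to Z_r$ with
\begin{equation}\label{eq:symp}
\phi^*\omega=\omega
\end{equation}
exists only if $R\le r$. Equation \eqref{eq:symp} involves only first derivatives, so it makes sense for Lipschitz maps. A \emph{Lipschitz symplectic embedding} is a homeomorphism between open subsets of $\R^{2n}$ which is locally Lipschitz, has a locally Lipschitz inverse, and satisfies \eqref{eq:symp} almost everywhere. We study whether such a map can squeeze a ball.

To our knowledge this question is open. The closest results are the following.
\begin{enumerate}
\item Non-squeezing passes to uniform limits of smooth symplectic embeddings. Bi-Lipschitz limits of this kind satisfy \eqref{eq:symp}, see \cite{Humiliere}, but we know of no converse when $n\ge2$.
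\item Smooth embeddings which satisfy \eqref{eq:symp} up to a uniformly small error obey an approximate non-squeezing inequality \cite{Muller}; see also \cite{Savelyev}.
\item In dimension four, Sackel, Song, Varolgunes and Zhu \cite{SSVZ} showed that if $E$ is closed, $R>r$, and $B_R\setminus E$ has a smooth symplectic embedding into $Z_r$, then $E$ has lower Minkowski dimension at least $2$. This settles the question for maps which are smooth outside a closed set of smaller dimension.
\item Larger sets cannot simply be discarded. By \cite{SSVZ}, the complement of a Lagrangian disc in $B_{\sqrt2}\subset\R^4$ embeds into $Z_1$. Other barriers are constructed in \cite{Biran,HHO}.
\end{enumerate}

We replace the bound on the dimension by a condition of rectifiability. A \emph{symplectic surface} is a two-dimensional $C^1$ submanifold on which $\omega$ vanishes nowhere. We call $E\subset\R^{2n}$ \emph{thin} if
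\[
\mathcal H^2(E\cap N)=0\qquad\text{for every symplectic surface }N .
\]
We say that $D\phi$ is \emph{continuous at $x$} if it has an essential limit at $x$. Our main theorem holds in every dimension.

\begin{thm}\label{thm:main}
Let $\phi:B_R\to Z_r$ be a Lipschitz symplectic embedding and let $0<a<b\le R$. Suppose that the points of the shell $\{a<|x|<b\}$ at which $D\phi$ is not continuous form a thin set. Then $b\le r$.
\end{thm}

This falls short of a full answer, since we do not remove the assumption on the shell. It shows that a counterexample would have to be singular on a positive-area part of a symplectic surface in every shell between the radii $r$ and $R$.

\subsection{Averaging and the singular set}
The obvious approach is to regularize the map and then correct it by Moser's method. Let $\psi=\phi^{-1}$, and let $\psi_\rho$ be its average over balls of radius $\rho$, so that
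\[
D\psi_\rho(y)=A_\rho(y):=\fint_{B_\rho(y)}D\psi .
\]
Put $\|\beta\|=\sup_{|u|=|v|=1}|\beta(u,v)|$ for a $2$-form $\beta$. The segment from $\omega$ to $\psi_\rho^*\omega$ is nondegenerate wherever $\|\psi_\rho^*\omega-\omega\|<1$. We therefore define
\begin{equation}\label{eq:Sigma}
\Delta(x):=\limsup_{y\to\phi(x),\ \rho\to0}\|A_\rho(y)^*\omega-\omega\|,
\qquad \Sigma_\theta:=\{\Delta\ge\theta\}.
\end{equation}
The function $\Delta$ is upper semicontinuous, so $\Sigma_\theta$ is relatively closed. Moser's method needs nondegeneracy at every point, whereas singular matrices $A_\rho(y)$ can accumulate on any nowhere dense compact set (Proposition \ref{prop:realize}). Thus we do not try to approximate $\phi$ by symplectic maps. We prove the following statement, which contains Theorem \ref{thm:main}.

\begin{thm}\label{thm:general}
Let $0<\theta<1$.
\begin{enumerate}
\item If $\phi:B_R\to Z_r$ is a Lipschitz symplectic embedding and $\Sigma_\theta\cap\{a<|x|<b\}$ is thin for some $0<a<b\le R$, then $b\le r$.
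\item If $\phi$ is a Lipschitz symplectic embedding of two disjoint balls $B_{R_1}(p_1)$ and $B_{R_2}(p_2)$ into $B_r$, and $\Sigma_\theta\cap\{a_i<|x-p_i|<b_i\}$ is thin for some $0<a_i<b_i\le R_i$, $i=1,2$, then $b_1^2+b_2^2\le r^2$.
\end{enumerate}
\end{thm}

\subsection{Holomorphic cycles}
Gromov's proof uses a sphere which is holomorphic for $\phi_*J_0$, a structure which is only measurable here. As in \cite{SSVZ}, we give up this structure near the singular set. The new point is that the Lipschitz bound lets us do so with uniformly bounded distortion. The spheres then converge to a rectifiable cycle whose tangent planes are symplectic almost everywhere, and such a cycle has no area in a thin set. This part of the argument needs no hypothesis on $\Sigma_\theta$. The notation for currents is recalled in Section \ref{sec:currents}.

\begin{thm}\label{thm:cycle}
Let $\phi:U'\to Z_r$ be a Lipschitz symplectic embedding, let $U\Subset U'$ be open, and let $x_1\in U$ and $0<\theta<1$. Let $J$ be a smooth $\omega$-compatible almost complex structure on $\R^{2n}$. Then there are an integral cycle $S$ in $U$ and a constant $c>0$ such that
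\begin{enumerate}
\item $x_1\in\spt S$ and $\mu_S(U)\le\pi r^2$;
\item $\omega(\vec S)\ge c$ at $\|S\|$-almost every point;
\item $\vec S$ spans a $J$-complex line at $\|S\|$-almost every point outside $\Sigma_\theta$.
\end{enumerate}
If $\phi(U')\subset B_r$, then $\spt S$ can be required to contain any two given points $x_1,x_2\in U$.
\end{thm}

To localize the assumption to a shell, we choose $J$ with a long neck there, as in symplectic field theory \cite{EGH}. For smooth maps it is known that even a neighborhood of a sphere cannot be squeezed \cite{SZ}.

\subsection{How large a thin set can be}
Purely $2$-unrectifiable sets and isotropic submanifolds are thin, and so are their countable unions, which may be dense. In Section \ref{sec:ex} we give closed thin sets of Hausdorff dimension $2n$, and closed thin sets whose complements have arbitrarily small components. After removing a set of the second kind, any ball can be moved into any cylinder by translating the pieces. Hence Theorem \ref{thm:main} really depends on the behavior of $\phi$ across its singular set.

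\section*{AI use}
The proofs and the text of this paper were produced by an AI system.

\section{Symplectic area of cycles}\label{sec:currents}

We first collect the facts on currents and on averages that we use.

\subsection{Integral cycles}
An \emph{integral cycle} in a Riemannian manifold, or in an open subset of $\R^{2n}$, is a two-dimensional integer rectifiable current $T$ of finite mass which has no boundary there. We write $\|T\|$ for its mass measure and $\vec T$ for its unit orienting $2$-vector. Its \emph{symplectic area} is the signed measure
\[
\mu_T:=\omega(\vec T)\,\|T\| .
\]
The following statements can be found in \cite{FF,Federer}.
\begin{enumerate}
\item[(C1)] In a closed manifold, a sequence of integral cycles with bounded mass has a subsequence converging weakly to an integral cycle. The map $T\mapsto\int\eta\,d\|T\|$ is lower semicontinuous for every continuous $\eta\ge0$.
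\item[(C2)] $\|T\|$ is absolutely continuous with respect to $\mathcal H^2$. It is carried by countably many $C^1$ surfaces, to which $\vec T$ is tangent almost everywhere.
\item[(C3)] Let $\psi:\Omega\to U$ be proper and locally $L$-Lipschitz, and let $T$ be an integral cycle in $\Omega$. Then $\psi_\#T$ is an integral cycle in $U$, and $\|\psi_\#T\|\le L^2\psi_\#\|T\|$. If $f_j\to\psi$ uniformly, with $f_j$ smooth and $|Df_j|\le L$, then $T(f_j^*\alpha)\to\psi_\#T(\alpha)$ for every test form $\alpha$ on $U$.
\item[(C4)] If $x\in\spt T$ and $\omega(\vec T)=1$ almost everywhere in a ball $B_\rho(x)$ contained in the domain, then $\mu_T(B_\rho(x))\ge\pi\rho^2$.
\end{enumerate}

\subsection{Averages of the differential}
The next lemma uses the familiar expression of a quadratic commutator as a covariance, see \cite{CET}. Matrices carry the operator norm.

\begin{lemma}\label{lemma:var}
For every matrix $A$,
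\[
\|A_\rho(y)^*\omega-\omega\|\le\fint_{B_\rho(y)}|D\psi-A|^2 .
\]
If $|D\phi-A|\le\kappa$ almost everywhere near $x$, then $\Delta(x)\le\kappa^2$. In particular, $\Delta$ vanishes wherever $D\phi$ is continuous.
\end{lemma}

\begin{proof}
The field $F=D\psi-A_\rho(y)$ has mean zero on $B_\rho(y)$. Averaging the identity $\psi^*\omega=\omega$ gives
\[
\omega(u,v)-\omega\big(A_\rho(y)u,A_\rho(y)v\big)=\fint_{B_\rho(y)}\omega(Fu,Fv).
\]
The first claim follows from the Cauchy--Schwarz inequality, since $\fint|Fu|^2\le\fint|(D\psi-A)u|^2$. For the second, a symplectic matrix $P$ has inverse $-J_0P^TJ_0$. Hence $|D\psi+J_0A^TJ_0|\le\kappa$ almost everywhere near $\phi(x)$.
\end{proof}

\subsection{Invariance of the symplectic area}\label{sec:inv}
Fix a Lipschitz symplectic embedding $\phi$ of $U'$ and an open set $U\Subset U'$, and put $\Omega=\phi(U)$. Choose open sets $\Omega\Subset V\Subset V'\Subset\phi(U')$ and a constant $L$ with $|D\psi|\le L$ near $\overline{V'}$. An \emph{approximating sequence} is a sequence of smooth maps $f_k:V'\to\R^{2n}$ such that
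\[
|Df_k|\le L,\qquad \eps_k:=\sup_{V'}|f_k-\psi|\to0 .
\]
If $\alpha$ is a test form on $U$, we regard $f_k^*\alpha$ as a form on $\Omega$. For large $k$ it is supported in any prescribed neighborhood of $\phi(\spt\alpha)$.

\begin{prop}\label{prop:inv}
Let $T$ be an integral cycle in $\Omega$ and let $S=\psi_\#T$. Then
\begin{equation}\label{eq:area}
\mu_S=\psi_\#\mu_T .
\end{equation}
Moreover, let $f_k$ be an approximating sequence, and let $T_k$ be integral cycles in $\Omega$ with bounded mass which converge weakly to $T$. Then
\begin{equation}\label{eq:diag}
T_k(f_k^*\alpha)\to S(\alpha)\qquad\text{for every test $2$-form $\alpha$ on $U$}.
\end{equation}
\end{prop}

Notice that $T$ may be carried by a set on which $\psi$ is nowhere differentiable. The link with \eqref{eq:symp} is the classical weak continuity of minors, in the following form.

\begin{lemma}\label{lemma:prim}
For every approximating sequence there are smooth $1$-forms $\gamma_k$ on $V$ such that
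\[
|\gamma_k|\le L\eps_k,\qquad \|d\gamma_k-(f_k^*\omega-\omega)\|\le 1/k .
\]
\end{lemma}

\begin{proof}
The measurable $1$-form
\[
v\mapsto\tfrac12\,\omega\big(f_k-\psi,\;Df_k\,v+D\psi\,v\big)
\]
is bounded by $L\eps_k$ on $V'$. Its distributional differential is $f_k^*\omega-\psi^*\omega=f_k^*\omega-\omega$, which is smooth. Let $\gamma_k$ be its mollification at a sufficiently small scale.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inv}]
Let $f_k$ be an approximating sequence. The measures $\nu_k=(f_k^*\omega)(\vec T)\|T\|$ have bounded total variation. For $\eta\in C_c^\infty(\Omega)$ we have
\[
T(\eta\,d\gamma_k)=-T(d\eta\wedge\gamma_k)\to0,
\]
because $\partial T=0$. By Lemma \ref{lemma:prim}, $\nu_k$ converges weakly$^*$ to $\mu_T$. For $\eta\in C^\infty_c(U)$, the functions $\eta\circ f_k$ converge uniformly to $\eta\circ\psi$. Therefore (C3) gives
\[
\int\eta\,d\mu_S=\lim_k T\big(f_k^*(\eta\,\omega)\big)=\lim_k\int\eta\circ f_k\,d\nu_k=\int\eta\circ\psi\,d\mu_T ,
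\]
which is \eqref{eq:area}.

For \eqref{eq:diag}, let $H$ be the homotopy operator of the affine homotopy between $f_j$ and $f_k$. Then
\[
f_k^*\alpha-f_j^*\alpha=dH\alpha+Hd\alpha,\qquad \|Hd\alpha\|\le C_\alpha L^2(\eps_j+\eps_k),
\]
and $H\alpha$ is compactly supported in $\Omega$ when $j$ and $k$ are large. Since the $T_k$ are cycles with bounded mass,
\[
|T_k(f_k^*\alpha)-T_k(f_j^*\alpha)|\le C(\eps_j+\eps_k).
\]
Let $k\to\infty$ and then $j\to\infty$, using (C3).
\end{proof}

\section{Limits of holomorphic spheres}

In this section we prove Theorem \ref{thm:cycle} and deduce the other two theorems from it. We keep the notation of Section \ref{sec:inv}. Suppose that $V$ is symplectically identified with an open subset of a closed symplectic manifold $(M,\omega)$. Fix a Riemannian metric $g$ on $M$ which is Euclidean near $\overline\Omega$.

The key proposition makes the approximating maps holomorphic away from $\Sigma_\theta$. The price is an exact change of the symplectic form, which need not be small but has a small primitive.

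\begin{prop}\label{prop:key}
Let $J$ and $\theta$ be as in Theorem \ref{thm:cycle}. There are a constant $K$, an approximating sequence $f_k$, smooth $1$-forms $\beta_k$ compactly supported in $\Omega$, and smooth almost complex structures $J_k$ on $M$ with the following properties. Here $\omega_k:=\omega+d\beta_k$.
\begin{enumerate}
\item[(a)] $\beta_k\to0$ uniformly, and $\|d\beta_k\|<1$.
\item[(b)] $|v|\,|J_kv|\le K\,\omega_k(v,J_kv)$ for every $v\in TM$.
\item[(c)] On each compact subset of $\Omega\setminus\phi(\Sigma_\theta)$ we have $Df_k\,J_k=J\,Df_k$ for all large $k$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{1.} The set $O=\Omega\setminus\phi(\Sigma_\theta)$ is open. Choose $\chi_k\in C_c^\infty(O;[0,1])$ which equal $1$ on any given compact subset of $O$ for large $k$. By \eqref{eq:Sigma} and compactness, $\|A_\rho^*\omega-\omega\|<\theta$ on $\spt\chi_k$ for all sufficiently small $\rho$. The average $\psi_\rho$ is of class $C^1$, so we may approximate it in $C^1$ by mollification. This gives an approximating sequence with
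\begin{equation}\label{eq:choice}
\|f_k^*\omega-\omega\|\le\theta\ \text{ on }\spt\chi_k,\qquad \eps_k\big(1+\sup|d\chi_k|\big)\le 1/k .
\end{equation}
With $\gamma_k$ as in Lemma \ref{lemma:prim}, set
\[
\beta_k=\chi_k\gamma_k,\qquad \widetilde\omega_k=(1-\chi_k)\,\omega+\chi_k\,f_k^*\omega .
\]
Then
\begin{equation}\label{eq:close}
\|\widetilde\omega_k-\omega\|\le\theta,\qquad \|\omega_k-\widetilde\omega_k\|\le(1+2L)/k .
\end{equation}
After discarding finitely many terms we obtain (a).

\medskip
\noindent\textbf{2.} On $\spt\chi_k$, \eqref{eq:choice} gives
\[
(1-\theta)|v|^2\le f_k^*\omega(v,J_0v)\le L\,|Df_kv|\,|v| .
\]
Let $g_J=\omega(\cdot,J\cdot)$. Since the sets $f_k(\Omega)$ are uniformly bounded, the metrics
\[
g_k=(1-\chi_k)\,g+\chi_k\,f_k^*g_J
\]
are equivalent to $g$, with constants independent of $k$.

Define the $g_k$-skew endomorphism $P_k$ by $\widetilde\omega_k(u,v)=g_k(P_ku,v)$. By \eqref{eq:close} the forms $\widetilde\omega_k$ are uniformly nondegenerate. Hence the eigenvalues of $Q_k=(-P_k^2)^{1/2}$ have a positive lower bound independent of $k$. The almost complex structure $J_k=P_kQ_k^{-1}$ is smooth and $g_k$-orthogonal, and
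\[
\widetilde\omega_k(v,J_kv)=g_k(Q_kv,v).
\]
This proves (b) with $\widetilde\omega_k$ in place of $\omega_k$. By \eqref{eq:close}, (b) itself holds after increasing $K$ and discarding finitely many terms.

Finally, where $\chi_k=1$ we have $\widetilde\omega_k=f_k^*\omega$ and $g_k=f_k^*g_J$. There $J_k=P_k=(Df_k)^{-1}J\,Df_k$, which proves (c).
\end{proof}

The structures $J_k$ need not be equicontinuous. We therefore recall the usual lower bound for the area of a holomorphic curve, in order to see that it depends only on (a) and (b).

\begin{lemma}\label{lemma:dens}
Let $u:S^2\to M$ be a nonconstant $J_k$-holomorphic sphere through $p$, and let $B_\rho(p)\subset\Omega$. Then the area of $u$ over $u^{-1}(B_\rho(p))$ is at least $\rho^2/(4K)$.
\end{lemma}

\begin{proof}
For $0<t\le\rho$, let $m(t)>0$ be the area over $u^{-1}(B_t(p))$. For almost every $t$, this set is bounded by finitely many smooth circles. By the coarea formula their images have total length $\ell\le m'(t)$. Coning each image from one of its points, we fill them inside $\Omega$ with total area at most $\ell^2/4$. The form $\omega_k$ is exact on $\Omega$ and $\|\omega_k\|\le2$ there. By (b) and Stokes' theorem,
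\[
m(t)\le K\int_{u^{-1}(B_t(p))}u^*\omega_k\le K\,m'(t)^2 .
\]
Thus the nondecreasing function $\sqrt m$ has derivative at least $1/(2\sqrt K)$ almost everywhere, and the claim follows.
\end{proof}

We use Gromov's existence theorem in the following form, see \cite{Gromov,MS}. Let $M$ be the symplectic product of a sphere of area $\pi r^2$ and a standard torus $T^{2n-2}$. For every smooth $\omega$-tame almost complex structure, every point of $M$ lies on a holomorphic sphere of symplectic area $\pi r^2$. If instead $M=\mathbb{CP}^n$, with lines of area $\pi r^2$, then every pair of points lies on such a sphere.

\begin{proof}[Proof of Theorem \ref{thm:cycle}]
\textbf{1.} The bounded set $V\subset Z_r$ embeds symplectically in the first of these two manifolds, if the torus is large enough. If $\phi(U')\subset B_r$, we use $B_r\cong\mathbb{CP}^n\setminus\mathbb{CP}^{n-1}$ instead. Apply Proposition \ref{prop:key}.

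By (a), the forms $\omega+t\,d\beta_k$, $0\le t\le1$, are symplectic and cohomologous. Moser's theorem gives a diffeomorphism which pulls $\omega_k$ back to $\omega$. By (b), it pulls $J_k$ back to an $\omega$-tame structure. Hence there are $J_k$-holomorphic spheres $u_k$ through the prescribed points $\phi(x_i)$ with
\[
\int u_k^*\omega=\int u_k^*\omega_k=\pi r^2 .
\]
By (b), the area element of $u_k$ is at most $Ku_k^*\omega_k$. So the integral cycles $T_k=(u_k)_\#[S^2]$ have mass at most $K\pi r^2$. By (C1) we may assume that they converge to an integral cycle $T$, and $\mu_T(M)=\pi r^2$.

\medskip
\noindent\textbf{2.} For every $\eta\in C^\infty(M)$, property (a) gives
\begin{equation}\label{eq:limit}
T_k(\eta\,\omega_k)=T_k(\eta\,\omega)-T_k(d\eta\wedge\beta_k)\longrightarrow\int\eta\,d\mu_T .
\end{equation}
Taking $\eta\ge0$, and using (b) and (C1), we obtain
\begin{equation}\label{eq:pos}
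\|T\|\le K\mu_T .
\end{equation}
If in addition $\eta=1$ on a ball $B_\rho(\phi(x_i))\subset\Omega$, the left hand side of \eqref{eq:limit} is at least $\rho^2/(4K^2)$ by Lemma \ref{lemma:dens}. Therefore $\phi(x_i)\in\spt\mu_T$.

Restrict $T_k$ and $T$ to $\Omega$, and put $S=\psi_\#T$. By \eqref{eq:area}, $x_i\in\spt S$ and $\mu_S(U)=\mu_T(\Omega)\le\pi r^2$. By (C3), \eqref{eq:pos} and \eqref{eq:area},
\[
\|S\|\le L^2\,\psi_\#\|T\|\le KL^2\,\psi_\#\mu_T=KL^2\,\mu_S .
\]
This proves (1) and (2).

\medskip
\noindent\textbf{3.} Let $\alpha$ be a test $2$-form on $U\setminus\Sigma_\theta$, and let $\alpha'=\alpha-\alpha(J\cdot,J\cdot)$. The form $\alpha'$ vanishes on every $J$-complex line. By (c), $f_k^*\alpha'$ vanishes on every $J_k$-complex line when $k$ is large, so $T_k(f_k^*\alpha')=0$. By \eqref{eq:diag}, $S(\alpha')=0$. As $\alpha$ is arbitrary, the simple $2$-vector $\vec S$ is fixed by $J$ almost everywhere outside $\Sigma_\theta$. The plane that it spans is then $J$-invariant, which is (3).
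\end{proof}

It remains to bound from below the area of a cycle which is known to be holomorphic only in a shell. Let $0<a<b$ and $0<\eps<1/8$. Choose a smooth function $\tau$ on $[0,\infty)$ with $\tau'>0$, such that $\tau(t)=\eps^2t/a$ for $t\le a$ and $\tau(t)=t/b$ for $t\ge b$. Put
\[
\Theta(x)=\tau(|x|)\frac{x}{|x|},\qquad J^\eps=\Theta^*J_0 .
\]
The structure $J^\eps$ equals $J_0$ outside the shell $\{a<|x|<b\}$. It preserves the plane $\mathbb Cx$, on which it induces the usual orientation, and it equals $J_0$ on the orthogonal complement of this plane. Hence it is $\omega$-compatible. Fix a point $x^\eps$ with $|\Theta(x^\eps)|=\eps$.

\begin{lemma}\label{lemma:neck}
Let $S$ be an integral cycle in $B_b$ with $\mu_S\ge0$ and $x^\eps\in\spt S$. Suppose that $\vec S$ spans a $J^\eps$-complex line almost everywhere in $\{a<|x|<b\}$. Then
\[
\Big(\frac1{b^2}+\frac{8\eps}{a^2}\Big)\,\mu_S(B_b)\ge\pi(1-\eps)^2 .
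\]
\end{lemma}

\begin{proof}
Put $m=\mu_S(B_b)$ and $S'=\Theta_\#S$. Then $S'$ is an integral cycle in $B_1$. Since $\mu_S\ge0$, the complex tangent lines carry their complex orientation, so $\omega(\vec S')=1$ almost everywhere in $\{\eps^2<|w|<1\}$.

The form $\lambda=\frac12\omega(x,\cdot)$ is a primitive of $\omega$, and $\Theta^*\lambda=\tau(|x|)^2|x|^{-2}\lambda$. Stokes' theorem on the slices of $S$ by spheres gives
\begin{equation}\label{eq:ratio}
\frac{\mu_{S'}(B_{\tau(t)})}{\tau(t)^2}=\frac{\mu_S(B_t)}{t^2}
\end{equation}
for almost every $t$, and then for all $0<t\le b$ by left continuity. In particular $\mu_{S'}(B_s)\ge0$ for all $s\le 1$, and
\begin{equation}\label{eq:annulus}
\mu_{S'}(B_1)=\frac m{b^2},\qquad
\|S'\|\big(\{\eps^2<|w|<2\eps^2\}\big)\le\mu_{S'}(B_{2\eps^2})\le\frac{4\eps^4m}{a^2}.
\end{equation}

Let $q=\Theta(x^\eps)$ and consider the $1$-form
\[
\kappa=\frac{\omega(w-q,\cdot)}{2|w-q|^2}.
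\]
Its differential is a pull-back of the Fubini--Study form, so it is nonnegative on complex lines. For $s=1-\eps$ and $\delta=\eps/2$, Stokes' theorem gives in the same way
\begin{equation}\label{eq:jensen}
\frac{\mu_{S'}(B_s(q))}{s^2}-\frac{\mu_{S'}(B_\delta(q))}{\delta^2}
=\int_{B_s(q)\setminus B_\delta(q)}d\kappa(\vec S')\,d\|S'\| .
\end{equation}
The domain of integration contains $B_{2\eps^2}$, and $|\kappa|\le1/\eps$ on this ball.

Take $\zeta\in C_c^\infty(B_{2\eps^2};[0,1])$, equal to $1$ near $\overline{B_{\eps^2}}$, with $|d\zeta|\le2\eps^{-2}$. The contribution of $(1-\zeta)\,d\kappa$ to the right hand side of \eqref{eq:jensen} is nonnegative. By \eqref{eq:annulus}, the remaining contribution satisfies
\[
|S'(\zeta\,d\kappa)|=|S'(d\zeta\wedge\kappa)|\le\frac2{\eps^3}\cdot\frac{4\eps^4m}{a^2}=\frac{8\eps m}{a^2}.
\]
Moreover $\mu_{S'}(B_\delta(q))\ge\pi\delta^2$ by (C4). Finally $B_s(q)\subset B_1$, and $\mu_{S'}\ge0$ on $B_1\setminus B_s(q)$. Therefore
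\[
\frac m{b^2}\ge\mu_{S'}(B_s(q))\ge(1-\eps)^2\Big(\pi-\frac{8\eps m}{a^2}\Big),
\]
which implies the claim.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:general}]
Consider part (1) of Theorem \ref{thm:general}. By approximating $b$ from below, we may assume $b<R$. Let $S$ be given by Theorem \ref{thm:cycle} with $U=B_b$, $J=J^\eps$ and $x_1=x^\eps$. By (C2) and property (2) of that theorem, $\|S\|$ is carried by countably many symplectic surfaces. It therefore vanishes on the thin set $\Sigma_\theta\cap\{a<|x|<b\}$. By property (3), Lemma \ref{lemma:neck} applies, and it yields
\[
\Big(\frac1{b^2}+\frac{8\eps}{a^2}\Big)\,\pi r^2\ge\pi(1-\eps)^2 .
\]
Letting $\eps\to0$ gives $b\le r$.

For part (2) we may assume $b_i<R_i$. Take $U=B_{b_1}(p_1)\cup B_{b_2}(p_2)$, and modify $J_0$ as above in each of the two shells. Theorem \ref{thm:cycle} provides a single cycle through the two corresponding points $x^\eps$, with $\mu_S(U)\le\pi r^2$. Apply Lemma \ref{lemma:neck} in each ball, add the two lower bounds for the area, and let $\eps\to0$. This gives $b_1^2+b_2^2\le r^2$.

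Theorem \ref{thm:main} follows from part (1), because $\Sigma_{1/2}$ consists of discontinuity points of $D\phi$ by Lemma \ref{lemma:var}.
\end{proof}

\section{Examples of thin singular sets}\label{sec:ex}

\begin{prop}
\begin{enumerate}
\item Every isotropic $C^1$ submanifold is thin.
\item There are compact thin sets of Hausdorff dimension $2n$.
\item For every $\delta>0$ there is a closed thin set whose complementary components have diameter at most $\delta$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $N$ be a symplectic surface. If $E$ is an isotropic submanifold and $x\in E\cap N$ is a density point of $E\cap N$ in $N$, then $T_xN\subset T_xE$, which is impossible. This proves (1).

For (2), let $C\subset\R$ be compact, of measure zero and of dimension one. The product $C^{2n}$ has dimension $2n$. Near each point of $N$, two of the real coordinates form a chart, so $\mathcal H^2(C^{2n}\cap N)=0$.

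For (3), use real coordinates $x_1,\dots,x_{2n}$ and put
\[
\sigma(x)=\sum_{j=1}^{2n}2^j\cos(2\pi x_j),\qquad W(x)=\sum_{k\ge1}\frac{\sigma\big((k!)^2x\big)}{k!}.
\]
The function $\sigma$ is not constant on any line. Indeed, its terms of highest frequency along the line cannot cancel, since $2^j>\sum_{i<j}2^i$. The function $W$ is bounded and continuous. Hence the set
\[
E=\bigcup_{j=1}^{2n}\ \bigcup_{m\in\mathbb Z}F_{j,m},\qquad F_{j,m}=\{x_j+W(x)=m\},
\]
is closed, and its complementary components have uniformly bounded diameter. After rescaling, it suffices to show that each $F_{j,m}$ meets every $C^1$ surface in zero area.

Suppose not. Let $x\in F_{j,m}$ be a density point on such a surface, and let $v\ne0$ be a tangent vector there. Pass to a subsequence along which $(k!)^2x\to\xi$ modulo $\mathbb Z^{2n}$. For each $t\in\R$ there are points $y_k\in F_{j,m}$ with $(k!)^2(y_k-x)\to tv$. Multiply the identity
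\[
(y_k-x)_j+W(y_k)-W(x)=0
\]
by $k!$. The first term becomes $O(1/k!)$. The terms of the series with index $l<k$ contribute $O(\sum_{l<k}l!/k!)$, and those with $l>k$ contribute $O(\sum_{l>k}k!/l!)$. All of these tend to zero, and the $k$-th term gives $\sigma(\xi+tv)=\sigma(\xi)$ in the limit. Since $t$ is arbitrary, this is a contradiction.
\end{proof}

Finally, we check that equation \eqref{eq:symp} does not force $\Sigma_\theta$ to be empty or of small dimension.

\begin{prop}\label{prop:realize}
For every nowhere dense compact set $E\subset\R^{2n}$ there is a bi-Lipschitz symplectic homeomorphism of $\R^{2n}$ such that $\Sigma_\theta=E$ for all $0<\theta\le1$.
\end{prop}

\begin{proof}
Write $z_1=p+iq$. Let $h$ fix $z_2,\dots,z_n$ and act on $z_1$ by the product of two shears
\[
(p,q)\mapsto\Big(p-\frac t2\,(q+e^p)^2,\ q+e^p\Big).
\]
A direct computation gives
\[
\det\fint_{B_1}Dh=1-t\Big(\fint_{B_1}e^{2p}-\Big(\fint_{B_1}e^p\Big)^2\Big),
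\]
which vanishes for a suitable $t>0$. By cutting off the Hamiltonians of the shears, we make $h$ a compactly supported symplectomorphism without changing it on $B_1$.

Choose disjoint closed balls outside $E$ whose radii tend to zero and which accumulate exactly on $E$. Let $\psi$ be a rescaled copy of $h$ supported inside each ball, and the identity elsewhere. Then $\psi$ is bi-Lipschitz, satisfies \eqref{eq:symp} almost everywhere, fixes $E$, and is smooth outside $E$. Near every point of $E$ there are arbitrarily small balls on which the average $A$ of $D\psi$ is singular, and then $\|A^*\omega-\omega\|\ge1$. So for $\phi=\psi^{-1}$ we have $\Delta\ge1$ on $E$ and $\Delta=0$ elsewhere.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Biran} P.~Biran, \emph{Lagrangian barriers and symplectic embeddings}, Geom. Funct. Anal. \textbf{11} (2001), 407--464.

\bibitem{CET} P.~Constantin, W.~E and E.~S.~Titi, \emph{Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys. \textbf{165} (1994), 207--209.

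\bibitem{EGH} Y.~Eliashberg, A.~Givental and H.~Hofer, \emph{Introduction to symplectic field theory}, Geom. Funct. Anal., Special Volume (2000), 560--673.

\bibitem{Federer} H.~Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{FF} H.~Federer and W.~H.~Fleming, \emph{Normal and integral currents}, Ann. of Math. \textbf{72} (1960), 458--520.

\bibitem{Gromov} M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

\bibitem{HHO} P.~Haim-Kislev, R.~Hind and Y.~Ostrover, \emph{On the existence of symplectic barriers}, Selecta Math. (N.S.) \textbf{30} (2024).

\bibitem{Humiliere} V.~Humili\`ere, \emph{The Calabi invariant for some groups of homeomorphisms}, arXiv:0811.3133.

\bibitem{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic Curves and Symplectic Topology}, 2nd ed., American Mathematical Society, 2012.

\bibitem{Muller} S.~M\"uller, \emph{Epsilon-non-squeezing and $C^0$-rigidity of epsilon-symplectic embeddings}, arXiv:1805.01390.

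\bibitem{SSVZ} K.~Sackel, A.~Song, U.~Varolgunes and J.~J.~Zhu, \emph{On certain quantifications of Gromov's nonsqueezing theorem}, with an appendix by J.~Brendel, Geom. Topol. \textbf{28} (2024), 1113--1152.

\bibitem{Savelyev} Y.~Savelyev, \emph{A remark on deformation of Gromov non-squeezing}, arXiv:2302.13985.

\bibitem{SZ} J.~Swoboda and F.~Ziltener, \emph{Coisotropic displacement and small subsets of a symplectic manifold}, Math. Z. \textbf{271} (2012), 415--445.

\end{thebibliography}

\end{document}
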